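\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfP}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\d}{\,\mathrm{d}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{The natural boundary and the error term in Manin's conjecture
for the $\mathbf{D}_5$ del Pezzo surface of degree four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be the complement of the line on the surface
$$
x_0x_1-x_2^2=x_0x_4-x_1x_2+x_3^2=0.
$$
We continue the height zeta function of $U$ meromorphically to
$\Re e(s)>4/5$, and show that $\Re e(s)=4/5$ is a natural boundary.
The error term in Manin's conjecture for $U$ is shown to be
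$O(B^{9/10+\ve})$ and $\Omega(B^{33/38})$.
\end{abstract}

\section{Introduction}

Let $X\subset\bfP^4$ be the surface
$$
x_0x_1-x_2^2=x_0x_4-x_1x_2+x_3^2=0.
$$
It is a split del Pezzo surface of degree four, with one singular
point, of type $\mathbf D_5$, and one line. Write $U$ for the
complement of the line and $H$ for the usual height on $\bfP^4(\Q)$.
We shall study
$$
N_{U,H}(B)=\#\{x\in U(\Q):H(x)\leq B\},\qquad
Z_{U,H}(s)=\sum_{x\in U(\Q)}H(x)^{-s}.
$$
Manin's conjecture \cite{fmt} predicts that $N_{U,H}(B)$ is asymptotic
to a multiple of $B(\log B)^5$. Since $X$ compactifies
$\mathbb G_a^2$ equivariantly, this is a case of a theorem of
Chambert-Loir and Tschinkel \cite{ct}.

The most precise results that we know of for this surface are due to
de la Bret\`eche and Browning \cite{bb}. Put
\begin{equation}\label{e1}
E_1(s)=\zeta(6s-5)\zeta(5s-4)\zeta(4s-3)^2\zeta(3s-2)\zeta(2s-1).
\end{equation}
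Their main theorem is a decomposition
\begin{equation}\label{old}
Z_{U,H}(s)=E_1(s)E_2(s)G_1(s)+\frac{c_0}{s-1}+G_2(s),
\end{equation}
in which $E_2$ is a quotient of products of zeta functions, $c_0$ is a
constant, and $G_1,G_2$ are holomorphic for $\Re e(s)>5/6$. This
continues $Z_{U,H}$ meromorphically to that half-plane, with $s=1$ as
the only pole to the right of $9/10$. They deduce that there is a
polynomial $P$ of degree $5$ for which
$$
E(B)=N_{U,H}(B)-BP(\log B)
$$
is $O_\ve(B^{11/12+\ve})$, and they state without details that $11/12$
can be replaced by $10/11$.

Our main result determines the full domain of meromorphy of $Z_{U,H}$.
Define
\begin{equation}\label{W}
W(z,w)=1+z(w+w^2+\cdots+w^5)-z^2(w^4+w^5+\cdots+w^8)-z^3w^9,
\end{equation}
and for $\Re e(s)>1$ let
\begin{align}
D(s)&=\frac{\zeta(4s-3)\zeta(6s-5)}{\zeta(s)}\prod_pW(p^{-1},p^{1-s}),
\label{D}\\
A(s)&=\int_{\R^2}\max\{1,x^2,|y|,|x^3-y^2|\}^{-s}\d x\d y.\nonumber
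\end{align}

\begin{thm}\label{t1}
The function $Z_{U,H}(s)$ continues meromorphically to
$\Re e(s)>4/5$. It has no meromorphic continuation to a neighbourhood
of any point of the line $\Re e(s)=4/5$. Moreover
$$
Z_{U,H}(s)=A(s)D(s)+R(s),
$$
where $(s-5/6)A(s)$ and $(s-1)R(s)$ continue holomorphically to
$\Re e(s)>3/4$.
\end{thm}

We shall see that $AD$ is the first term of \eqref{old}. Thus $G_2$ is
in fact holomorphic for $\Re e(s)>3/4$. Our second result takes the
error term as far as the line $\Re e(s)=9/10$.

\begin{thm}\label{t2}
For any $\ve>0$ and $B\geq1$ we have
$$
N_{U,H}(B)=BP(\log B)+O_\ve(B^{9/10+\ve}).
$$
\end{thm}

To the left of this line the zeros of $\zeta$ intervene, because
$D(s)$ has the factor $\zeta(10s-8)^{-1}$. Given a zero-free
half-plane we can pass the line in mean square. We also obtain a limit
to any further improvement.

\begin{thm}\label{t3}
\emph{(i)} Let $1/2\leq\Theta<1$ be such that $\zeta(s)\neq0$ for
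$\Re e(s)>\Theta$, and put $\beta=\max\{39/44,(8+\Theta)/10\}$. Then
$$
\Big(\frac1B\int_1^BE(x)^2\d x\Big)^{1/2}\ll_\ve B^{\beta+\ve}.
$$
\emph{(ii)} We have $\limsup_{B\to\infty}B^{-33/38}|E(B)|>0$.
\end{thm}

The recent preprint \cite{oai} provides $\Theta=7/8$, which gives
$\beta=71/80$. Theorems \ref{t1}, \ref{t2} and \ref{t3}(ii) are
unconditional and make no use of that work. By (ii), the error term
exceeds the individual terms of order $B^{17/20}$ that zeros on the
critical line would contribute to an explicit formula of the kind
proposed by Swinnerton-Dyer (see \cite[\S2]{overview}). We expect
$33/38$ to be the true exponent. We have not been able to lower the
exponent in Theorem \ref{t2}, even under the Riemann hypothesis.

Theorem \ref{t1} is proved in \S\S\ref{fourier}--\ref{zeta}. In place
of the universal torsor used in \cite{bb}, we apply Poisson summation
on $\mathbb G_a^2$, as in \cite{ct}. The point is that the sum over
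the non-trivial characters can be controlled beyond the line at which
the trivial character breaks down. The boundary is then located by the
method of Estermann \cite{est} and Dahlquist \cite{dahl}. The closest
precedent is the work of de la Bret\`eche and Swinnerton-Dyer
\cite{bsd} on the toric cubic surface $x_0^3=x_1x_2x_3$.

Theorem \ref{t2} rests on the six-dimensional divisor problem attached
to $E_1$, which is treated in \S\ref{divisor}. There we combine mean
value estimates with the exponential sum bound that Robert and Sargos
\cite{rs} used to count finite abelian groups. The lower bound in
Theorem \ref{t3} adapts the classical use of Plancherel's formula in
divisor problems, for which see \cite[Chapter XII]{titch} and
\cite{ivic}.

Throughout we write $s=\sigma+it$, $e(x)=e^{2\pi ix}$ and
$x^+=\max\{x,0\}$. Implied constants may depend on the small positive
number $\ve$.

\section{Mean values and exponential sums}\label{tools}

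This section contains the tools for Theorems \ref{t2} and \ref{t3}.
Let $T\geq2$ and write
$\|F\|_q=(T^{-1}\int_T^{2T}|F(t)|^q\d t)^{1/q}$. By a \emph{block of
length $L$}, where $1\leq L\leq T^3$, we mean a function
$$
F(t)=L^{-1/2}\sum_n\omega(n/L)n^{-it},
$$
with $\omega$ smooth, supported in $[1/2,2]$, and such that
$\omega^{(j)}\ll_j1$ for all $j\geq0$.

\begin{lem}\label{moments}
Let $F$ be a block of length $L$, and fix integers $k\neq0$ and
$j\geq1$. Then
\begin{gather*}
\|F(kt)\|_4\ll T^\ve,\qquad \|F(kt)\|_8\ll T^\ve L^{1/8},\qquad
\|F(kt)\|_{2j}^{2j}\ll T^\ve(1+L^j/T),\\
\|F(kt)\|_{12}\ll T^\ve\min\{L^{1/4},T^{1/12}\}.
\end{gather*}
\end{lem}

\begin{proof}
The Mellin transform $\tilde\omega$ decays rapidly, so for
$0<\alpha<1$ we have
$$
F(kt)=\frac1{2\pi i}\int_{(\alpha)}\zeta(v+ikt)L^{v-1/2}
\tilde\omega(v)\d v+O(T^{-1})
$$
on $[T,2T]$. The estimate
$\int_0^T|\zeta(\alpha+it)|^q\d t\ll T^{\gamma+\ve}$ is known for
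$$
(q,\alpha,\gamma)=(4,1/2,1),\quad(8,5/8,1),\quad(12,1/2,2).
$$
The first case is classical and the others are due to Heath-Brown
\cite{hb8,hb12}. Minkowski's inequality gives the first two assertions
and the bound $T^{1/12+\ve}$ in the last. The bound $T^\ve L^{1/4}$
follows from the second assertion, since $F\ll L^{1/2}$. The third
assertion is the mean value theorem for the Dirichlet polynomial
$F^j$.
\end{proof}

\begin{lem}\label{spacing}
Let $F,F',F''$ be blocks whose lengths have product $\Lambda$. For
$j=1,2$ we have
$$
\|F(-6t)F'(4t)F''(4t)\|_{2j}^{2j}\ll T^\ve(1+\Lambda^j/T).
$$
\end{lem}

\begin{proof}
The $j$th power of the product is a sum of $O(1)$ expressions
$$
\Lambda^{-j/2}\sum_{M\leq m<2M}a_mm^{6it}\sum_{N\leq n<2N}b_nn^{-4it},
$$
with $MN\asymp\Lambda^j$ and $a_m,b_n\ll T^\ve$. Majorise the
indicator function of $[T,2T]$ by a Fej\'er kernel. The mean square is
then at most $O(T^{4\ve}\Lambda^{-j})$ times the number of solutions of
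$(m/m')^6-(n/n')^4\ll1/T$. By Fouvry and Iwaniec \cite[Lemma 1]{fi}
this number is $O(MN\log(2MN)+M^2N^2/T)$.
\end{proof}

The next result is \cite[Theorem 1]{rs}.

\begin{lem}\label{RS}
Fix real $\alpha_1,\alpha_2,\alpha$ with
$\alpha_1\alpha_2\alpha(\alpha-1)\neq0$. Let $M_1,M_2,M\geq1$ and
$\tau>1$, put $\Lambda=M_1M_2$, and suppose that
$|a(m_1,m_2)|,|b(m)|\leq1$. Then, summing over $M_i<m_i\leq2M_i$ and
$M<m\leq2M$,
\begin{multline*}
\sum a(m_1,m_2)b(m)\,
e\Big(\tau\frac{m_1^{\alpha_1}m_2^{\alpha_2}m^\alpha}
{M_1^{\alpha_1}M_2^{\alpha_2}M^\alpha}\Big)\\
\ll(\Lambda M)^{1+\ve}\Big(\Big(\frac{\tau}{\Lambda M^2}\Big)^{1/4}
+\Lambda^{-1/4}+M^{-1/2}+\tau^{-1/2}\Big).
\end{multline*}
\end{lem}

Finally we record a form of the approximate functional equation.

\begin{lem}\label{afe}
Fix $\alpha\in(0,1)$ and an integer $k\geq1$, and let
$T^{-1}\leq Q\leq T^2$. On $[T,2T]$, and up to an error $O(T^{-10})$,
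the function $\zeta(\alpha+ikt)$ is a linear combination of functions
of the types
\begin{align*}
\mathrm{(I)}&\quad L^{1/2-\alpha}F(kt),&&L\leq QT^\ve,\\
\mathrm{(II)}&\quad (T/L)^{1/2-\alpha}t^{-ikt}y^{it}F(-kt),
&&L\leq T^{1+\ve}/Q,\quad y>0.
\end{align*}
Here $F$ is a block of length $L$, and the moduli of the coefficients
have sum $O(T^\ve)$.
\end{lem}

\begin{proof}
Put $s=\alpha+ikt$ and write $\zeta(s)=\chi(s)\zeta(1-s)$. Moving the
contour in $\int_{(2)}\zeta(s+v)Q^ve^{v^2}\d v/v$ to $\Re e(v)=-2$
gives
$$
\zeta(s)=\sum_n\frac{\Phi(n/Q)}{n^s}
+\chi(s)\sum_n\frac{\Phi^*(nQ/T,t)}{n^{1-s}}+O(T^{-10}),
$$
where
$$
\Phi(x)=\frac1{2\pi i}\int_{(c)}x^{-v}e^{v^2}\frac{\d v}v,\qquad
\Phi^*(x,t)=\frac1{2\pi i}\int_{(c)}\frac{\chi(s-v)}{\chi(s)T^v}
x^{-v}e^{v^2}\frac{\d v}v
$$
for any $c>0$. By Stirling's formula these functions are
$O_c(x^{-c})$, as are all their derivatives under $x\partial_x$ and
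$t\partial_t$. Also $\chi(s)$ is
$T^{1/2-\alpha}(kt/2\pi e)^{-ikt}$ times a function of $t/T$ with
bounded derivatives. Insert a smooth dyadic partition of unity in $n$.
Taking $c$ large discards the blocks longer than those stated, and for
the others we take $c$ small. Lastly, separate $t$ from $n$ in the
second sum by cutting off smoothly in $t/T$ and expanding in a Fourier
series. The coefficients decay rapidly, and each harmonic has the form
$y^{it}$.
\end{proof}

\section{Fourier transforms of the height}\label{fourier}

The line on $X$ is the locus $x_0=0$. Hence $U(\Q)$ consists of the
points $[1,x^2,x,y,x^3-y^2]$ with $(x,y)\in\Q^2$. Such a point has
height $\prod_vH_v(x,y)$, where $v$ runs over the places of $\Q$ and
$$
H_v(x,y)=\max\{1,|x|_v^2,|y|_v,|x^3-y^2|_v\}.
$$
Translation by $(a,b)$ acts on $(1,x,y,x^2,x^3-y^2)$ by a unipotent
matrix with entries in $\Z[a,b]$. Therefore $H_p$ is invariant under
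$\Z_p^2$, and a bounded translation changes $H_\infty$ by a bounded
factor.

\subsection{The finite places}

Let $\psi_p$ be the standard character of $\Q_p$, with kernel $\Z_p$,
and give $\Z_p$ measure $1$. For $k\geq0$ put
$\Omega_k=\{(x,y)\in\Q_p^2:H_p(x,y)\leq p^k\}$. For $m,n\in\Z$ define
\begin{equation}\label{Dp}
\begin{split}
D_p(s;m,n)&=\int_{\Q_p^2}H_p(x,y)^{-s}\psi_p(mx+ny)\d x\d y\\
&=(1-p^{-s})\sum_{k\geq0}p^{-ks}\int_{\Omega_k}\psi_p(mx+ny)\d x\d y,
\end{split}
\end{equation}
and let $D(s;m,n)=\prod_pD_p(s;m,n)$.

\begin{lem}\label{trivial}
We have $\vol(\Omega_k)\leq2p^{5k/6}$. With $z=p^{-1}$ and
$w=p^{1-s}$ we have
\begin{equation}\label{local}
D_p(s;0,0)=\frac{(1-zw)W(z,w)}{(1-zw^4)(1-zw^6)}\qquad(\sigma>5/6).
\end{equation}
In particular $D(s;0,0)=D(s)$, the product converging absolutely for
$\sigma>1$.
\end{lem}

\begin{proof}
The part of $\Omega_k$ with $|x|^3\leq p^k$ is the box
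\begin{equation}\label{box}
|x|\leq p^{\lfloor k/3\rfloor},\qquad|y|\leq p^{\lfloor k/2\rfloor}.
\end{equation}
On the rest we must have $|y|^2=|x|^3$. It therefore consists of the
points $(p^{-2j}u_1,p^{-3j}u_2)$ with $4j\leq k<6j$, where $u_1,u_2$
are units such that $u_1^3u_2^{-2}\equiv1\bmod p^{6j-k}$. For every
$p$ the map $(u_1,u_2)\mapsto u_1^3u_2^{-2}$ is a homomorphism onto
$\Z_p^*$, so these pairs of units have measure $(1-1/p)p^{k-6j}$. Thus
$$
\vol(\Omega_k)=p^{\lfloor k/3\rfloor+\lfloor k/2\rfloor}
+\Big(1-\frac1p\Big)\sum_{k/6<j\leq k/4}p^{k-j}\leq2p^{5k/6}.
$$
Summing geometric series, we find that $\sum_kp^{-ks}\vol(\Omega_k)$
equals
$$
\frac{1+z(w+w^2+w^3+w^4)+z^2w^5}{1-zw^6}
+\frac{(1-z)zw^4(1+w)}{(1-zw^4)(1-zw^6)},
$$
and \eqref{local} follows.
\end{proof}

\begin{lem}\label{nontrivial}
Let $\sigma\geq3/4+\ve$. If $n\neq0$ then $D(s;m,n)$ continues
holomorphically to this region and is $O(|n|^{1/3+\ve})$. If $m\neq0$
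then $D(s;m,0)/\zeta(2s-1)$ continues holomorphically and is
$O(|m|^{1/2+\ve})$.
\end{lem}

\begin{proof}
We have $\Omega_0=\Omega_1=\Z_p^2$. For $k\geq2$ we have
$\lceil k/4\rceil\leq\lfloor k/2\rfloor$ and
$3\lfloor k/4\rfloor+\lceil k/4\rceil\leq k$. The description of
$\Omega_k$ just given shows that $|2by+b^2|\leq p^k$ whenever
$(x,y)\in\Omega_k$ and $|b|\leq p^{\lceil k/4\rceil}$. So $\Omega_k$
is stable under $y\mapsto y+b$, and the $k$th integral in \eqref{Dp}
vanishes unless $k\leq4v_p(n)$. Hence $D_p(s;m,n)=1-p^{-2s}$ for
$p\nmid n$. If $p^\nu\|n$ with $\nu\geq1$, then $D_p(s;m,n)$ is a
polynomial in $p^{-s}$ of modulus at most
$$
4\sum_{k\leq4\nu}p^{k(5/6-3/4)}\ll\nu p^{\nu/3}.
$$
The first assertion follows from the divisor bound.

Now let $n=0$. The set $\Omega_k$ is stable under
$(x,y)\mapsto(u^2x,u^3y)$ for units $u$, and $1+4p\Z_p$ consists of
squares. The measure of the fibre of $\Omega_k$ above $x$ is therefore
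constant on each set $x+4px\Z_p$. The character $\psi_p(mx)$
integrates to zero on such a set if $|4pmx|>1$. So we may restrict
each integral in \eqref{Dp} to $|x|\leq p^J$, where $J=v_p(4pm)$. The
restricted set has measure at most $2p^{5k/6}$ for $k\leq3J$, and at
most $p^{J+k/2}$ for $k>3J$. Thus $D_p(s;m,0)$ is holomorphic and
$O(Jp^{J/4})$ in our region, and the primes $p\mid2m$ contribute
$O(|m|^{1/2+\ve})$.

If $p\nmid2m$ then $J=1$. For $k\geq3$ the restricted set is
$p^{-1}\Z_p\times p^{-\lfloor k/2\rfloor}\Z_p$, and the integral
vanishes. By \eqref{box},
$$
D_p(s;m,0)=(1-p^{-s})(1+p^{-s}+p^{1-2s})=1+p^{1-2s}-p^{-2s}-p^{1-3s}.
$$
After multiplication by $1-p^{1-2s}$ this is $1+O(p^{-1-\ve})$, as
required.
\end{proof}

\subsection{The real place}

Write $h=H_\infty$, and let $V(\lambda)$ be the area of the region
$h\leq\lambda$, for $\lambda\geq1$. Note that $V(1)>0$. On this region
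$|x|\leq\lambda^{1/2}$ and $|y|\leq2\lambda^{3/4}$.

The set $|x^3-y^2|\leq\lambda$ has fibres of length
$O(\lambda x^{-3/2})$ above $x\geq2\lambda^{1/3}$. By scaling, its
area is $c\lambda^{5/6}$ for a finite $c>0$. For large $\lambda$ we
obtain the region $h\leq\lambda$ from it by deleting the points with
$x>\lambda^{1/2}$. Hence $V(\lambda)=c\lambda^{5/6}+O(\lambda^{3/4})$.
It follows that
$$
A(s)=s\int_1^\infty V(\lambda)\lambda^{-s-1}\d\lambda
$$
converges absolutely for $\sigma>5/6$, and continues to $\sigma>3/4$
with just a simple pole at $5/6$. For $\sigma>5/6$ put
$$
A(s;m,n)=\int_{\R^2}h(x,y)^{-s}e(-mx-ny)\d x\d y.
$$
As $h$ is not smooth, we estimate these integrals on average, in the
manner of Bernstein's theorem on absolutely convergent Fourier series.

\begin{lem}\label{real}
For $(m,n)\neq(0,0)$ the function $A(s;m,n)$ continues holomorphically
to $\sigma>3/4$. For $3/4+\ve\leq\sigma\leq2$ and $M\geq1$ we have
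$$
\sum_{M\leq\max\{|m|,|n|\}<2M}|A(s;m,n)|^2\ll(|s|/M)^3.
$$
\end{lem}

\begin{proof}
Put $\mu=(1+x^2+|y|)h^{-\sigma-1}$. Integrating first over $x$, and
first over $y$, respectively, we find that
$$
\int_{h\leq\lambda}x^2\d x\d y\ll\lambda\cdot\lambda^{3/4},\qquad
\int_{h\leq\lambda}|y|\d x\d y\ll\lambda\cdot\lambda^{1/2}.
$$
Hence $\int\mu\ll1$. Bounded translations change $\mu$ by a bounded
factor. Therefore $\sum_S\mu_S\ll1$, where $S$ runs over the unit
squares of the integer lattice and $\mu_S=\sup_S\mu$.

On a horizontal or vertical line, $h$ is continuous and consists of
$O(1)$ pieces, each equal to one of $1,x^2,\pm y,\pm(x^3-y^2)$. The
first two derivatives of these pieces are $O(1+x^2+|y|)$, which is
$O(h)$. So on any such segment of length $2$ meeting $S$, the
derivative of $f=h^{-s}$ is $O(|s|\mu_S)$ and has total variation
$O(|s|^2\mu_S)$. Let $\delta=1/(4M)$ and
$$
f_\delta(x,y)=f(x+\delta,y)-2f(x,y)+f(x-\delta,y).
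$$
Then $\sup_S|f_\delta|\ll\delta|s|\mu_S$ and
$\int_S|f_\delta|\ll\delta^2|s|^2\mu_S$, whence
$$
\sum_S\Big(\int_S|f_\delta|^2\Big)^{1/2}\ll(|s|/M)^{3/2}.
$$
In particular the Fourier transform of $f_\delta$ at $(m,n)$ is
holomorphic for $\sigma>3/4$. For $\sigma>5/6$ it equals
$-4\sin^2(\pi\delta m)A(s;m,n)$, and $\sin^2(\pi\delta m)\geq1/2$ when
$M\leq|m|<2M$. For these $m$ we obtain the continuation, and the bound
follows from Bessel's inequality for the periodisation of $f_\delta$.
The terms with $M\leq|n|<2M$ are treated by differencing in $y$.
\end{proof}

\section{The height zeta function}\label{zeta}

Let $1<\sigma\leq2$. The periodisation of $h^{-s}$ is continuous. Its
Fourier coefficients $A(s;m,n)$ are absolutely summable, by Lemma
\ref{real} and Cauchy's inequality. Since
$\Q/\Z=\bigoplus_p\Q_p/\Z_p$, we obtain
\begin{align*}
Z_{U,H}(s)&=\sum_{\mathbf r\in(\Q/\Z)^2}\prod_pH_p(\mathbf r)^{-s}
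\sum_{\mathbf k\in\Z^2}h(\mathbf r+\mathbf k)^{-s}\\
&=\sum_{m,n\in\Z}A(s;m,n)D(s;m,n),
\end{align*}
the interchange being justified by Lemma \ref{trivial}. The term
$m=n=0$ is $A(s)D(s)$. Let $R(s)$ be the sum of the others. For
$3/4+\ve\leq\sigma\leq2$, Lemmas \ref{nontrivial} and \ref{real} show
that the terms with $M\leq\max\{|m|,|n|\}<2M$ contribute
$$
\ll(|s|/M)^{3/2}\big(M^{4/3+\ve}+|\zeta(2s-1)|M^{1+\ve}\big).
$$
This is summable over powers of two. Hence $(s-1)R(s)$ is holomorphic
for $\sigma>3/4$. Since $A$ is meromorphic there and not identically
zero, Theorem \ref{t1} is a consequence of the following result.

\begin{lem}\label{boundary}
The function $D(s)$ continues meromorphically to $\sigma>4/5$, and
every point of the line $\sigma=4/5$ is a limit of zeros of $D$.
\end{lem}

\begin{proof}
The non-constant monomials $z^jw^b$ of $W$ satisfy
$1\leq j\leq b\leq5j$. By induction there are integers $c(j,b)$,
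indexed by such pairs, for which
$$
W(z,w)\prod_{j\leq J}\prod_b(1-z^jw^b)^{c(j,b)}
=1+\sum_{j>J}\sum_{j\leq b\leq5j}a_J(j,b)z^jw^b
$$
for each $J\geq1$. For fixed $J$ the coefficients $a_J(j,b)$ grow at
most polynomially in $j$. At $z=p^{-1}$, $w=p^{1-s}$ we have
$|z^jw^b|\leq p^{-j\min\{\sigma,5\sigma-4\}}$. So the product
$\Pi_J(s)$ of these expressions over all $p$ converges absolutely for
$\sigma>4/5+1/(5J+5)$. There we have the continuation
\begin{equation}\label{J}
D(s)=\Pi_J(s)\frac{\zeta(4s-3)\zeta(6s-5)}{\zeta(s)}
\prod_{j\leq J}\prod_b\zeta(bs-b+j)^{c(j,b)},
\end{equation}
and $\Pi_J$ vanishes at every zero of every $W(p^{-1},p^{1-s})$.

To find such zeros put $\varpi=p^{-1/5}$ and $\xi=p^{4/5-s}$. Then
$W(p^{-1},p^{1-s})$ is a polynomial in $\xi$ and $\varpi$ of the form
$$
1+\xi^5+\varpi\xi^4+O(\varpi^2).
$$
For small $\varpi$ it has an analytic root
$\xi(\varpi)=e^{i\pi/5}-\varpi/5+O(\varpi^2)$. The function
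$-\log|\xi(\varpi)|$ vanishes at $0$, with derivative
$\frac15\cos(\pi/5)>0$. So for each large $p$ there is a progression
of zeros, of step $2\pi i/\log p$, with real part
$$
\sigma_p=\frac45-\frac{\log|\xi(p^{-1/5})|}{\log p}.
$$
The numbers $\sigma_p$ are strictly decreasing for large $p$, and
$\sigma_p-4/5\asymp p^{-1/5}/\log p$.

Fix $t_0\in\R$ and a small $\eta>0$, and consider the rectangle
$$
\frac45+\frac1{5J}\leq\sigma\leq\frac45+\eta,\qquad|t-t_0|\leq\eta.
$$
For large $J$, each prime with $p_0(\eta)<p\leq J^4$ gives a zero of
$\Pi_J$ in it. These zeros are distinct, so there are
$\gg J^4/\log J$ of them. On the other hand \eqref{J} has $O(J^2)$
distinct zeta factors, each with $O_{t_0}(J\log J)$ zeros and poles in
the rectangle. Hence $D$ has a zero in the rectangle once $J$ is
large. As $\eta$ is arbitrary, the lemma follows.
\end{proof}

We shall also need the first few factors explicitly, as in
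\cite[\S6]{bb}.

\begin{lem}\label{factor}
We have $D(s)=E_1(s)K(s)$, where
$$
K(s)=\frac{K_0(s)}{\zeta(10s-8)\zeta(9s-7)\zeta(8s-6)^3}
$$
and $K_0$ is a Dirichlet series with constant term $1$ that converges
absolutely for $\sigma>6/7$.
\end{lem}

\begin{proof}
By \eqref{local}, the local factor of $D/E_1$ is
$W(z,w)\prod_{b=1}^5(1-zw^b)$. It has no term linear in $z$, and the
coefficient of $z^2$ is $-w^{10}-w^9-3w^8$ plus terms of lower degree.
Its monomials $z^jw^b$ with $b=5j$ sum to $1-z^2w^{10}$. So the
non-constant monomials in the local factor of $K_0$ have either $j=2$
and $b\leq7$, or $j\geq3$ and $b\leq5j-1$. In both cases
$b\leq7(j-1)$. For $6/7<\sigma\leq1$ this gives
$|z^jw^b|\leq p^{-1-(j-1)(7\sigma-6)}$. The coefficients grow at most
polynomially, and the lemma follows.
\end{proof}

\section{A divisor problem}\label{divisor}

The factor $\zeta(6s-5)$ typically has size $|t|^{1/10}$ on the line
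$\sigma=9/10$. The following estimate shows that this growth is
cancelled by oscillation.

\begin{lem}\label{key}
Let $\phi$ be smooth and supported in $[1,2]$, with
$\phi^{(j)}\ll_j1$. Uniformly for $T\geq2$ and $y>0$ we have
$$
\frac1T\int\phi(t/T)E_1(9/10+it)y^{it}\d t\ll T^\ve.
$$
\end{lem}

Put $(k_1,\ldots,k_6)=(6,5,4,4,3,2)$, so that
$$
E_1(9/10+it)=\prod_{\nu=1}^6\zeta(1-k_\nu/10+ik_\nu t).
$$
We apply Lemma \ref{afe} to each factor. For $\nu=1$ we take
$Q=T^{-2\ve}$, so that only type (II) occurs. For $\nu=3,4$ we take
$Q=T^{1+2\ve}$, so that only type (I) occurs. For $\nu=2,5,6$ we take
$Q=T^{1/2}$. This leads to integrals
$$
I=\frac1T\int\phi(t/T)t^{-i\kappa t}y^{it}
\prod_{\nu=1}^6F_\nu(\pm k_\nu t)\d t,
$$
with new values of $y$. Here $\kappa\geq6$ is the sum of the $k_\nu$
for the factors of type (II). The block $F_\nu$ has length
$L_\nu=T^{\ell_\nu+O(\ve)}$, where
$$
0\leq\ell_1,\ell_3,\ell_4\leq1,\qquad0\leq\ell_2,\ell_5,\ell_6\leq1/2.
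$$
Put $\theta=\ell_1+\ell_3+\ell_4-1$. The coefficient of $I$ is at most
$$
T^{O(\ve)}(T/L_1)^{1/10}(L_3L_4)^{-1/10}L_5^{-1/5}L_6^{-3/10}.
$$
To prove Lemma \ref{key} it is therefore enough to show that
\begin{equation}\label{goal}
I\ll T^{(\theta+2\ell_5+3\ell_6)/10+O(\ve)},
\end{equation}
with an absolute constant in the term $O(\ve)$. We may assume that $T$
is large, and we distinguish two cases.

\subsection{The case $\theta\leq-2\ell_5-4\ell_6/3$}

Expand the blocks, with summation variables $n_\nu$. The resulting
integrals have the form
$$
\frac1T\int\phi(t/T)\exp\Big(-i\kappa t\log\frac t{eu}\Big)\d t,\qquad
u=y'\prod_\nu n_\nu^{\mp k_\nu/\kappa},
$$
where $y'>0$ is independent of the $n_\nu$. By the stationary phase
expansion this is $T^{-1/2}e^{i\kappa u}\phi_1(u/T)+O(T^{-10})$, where
$\phi_1$ satisfies the same conditions as $\phi$. All the values of
$u$ have the same order of magnitude, so we may assume that
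$u\asymp T$. We remove $\phi_1$ by Mellin inversion.

Now sum trivially over $n_5$ and $n_6$. After a dyadic subdivision,
apply Lemma \ref{RS} with $(m_1,m_2,m)=(n_1,n_3n_4,n_2)$ and
$\tau\asymp T$. The exponents are $6/\kappa$, $-4/\kappa$ and
$\alpha=\pm5/\kappa$, which are admissible since $\kappa\geq6$. With
$\Lambda=L_1L_3L_4$ we obtain
$$
I\ll T^{O(\ve)}(L_5L_6)^{1/2}\Big(\frac{\Lambda^{1/4}}{T^{1/4}}
+\frac{\Lambda^{1/4}L_2^{1/2}}{T^{1/2}}+\frac{\Lambda^{1/2}}{T^{1/2}}
+\frac{\Lambda^{1/2}L_2^{1/2}}T\Big).
$$
Since $\theta\leq0$ and $\ell_2\leq1/2$, this is
$O(T^{\theta/4+(\ell_5+\ell_6)/2+O(\ve)})$. The inequality
$\theta/4+(\ell_5+\ell_6)/2\leq(\theta+2\ell_5+3\ell_6)/10$ is
equivalent to the assumption of this case. So \eqref{goal} holds.

\subsection{The case $\theta>-2\ell_5-4\ell_6/3$}

Here we take absolute values. The points at which some block has
modulus below $T^{-10}$ make a negligible contribution. The rest of
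$[T,2T]$ splits into $O(\log^6T)$ sets, on each of which
$|F_\nu(\pm k_\nu t)|\asymp T^{a_\nu}$ for certain real numbers
$a_\nu$. Take one of these sets, of measure $T^{1-r}$ with $r\geq0$,
and write $a=a_1+a_3+a_4$. Inequalities between exponents will be
understood up to $O(\ve)$. We must prove that
\begin{equation}\label{lp}
\Sigma=\Big(a-\frac\theta{10}\Big)+a_2+\Big(a_5-\frac{\ell_5}5\Big)
+\Big(a_6-\frac{3\ell_6}{10}\Big)-r\leq0.
\end{equation}
Lemmas \ref{moments} and \ref{spacing} give
\begin{gather}
a_\nu\leq\frac r4,\qquad a_\nu\leq\frac{r+\ell_\nu}8,\label{m1}\\
a\leq\frac{r+\theta^+}2,\qquad a\leq\frac{r+(1+2\theta)^+}4.\label{m2}
\end{gather}

For $\nu=5,6$ and $0\leq\lambda\leq1$ we claim that
\begin{equation}\label{m3}
a_\nu\leq\frac{\lambda\ell_\nu}2+\frac{((3-\lambda)r-2\lambda)^+}{12}.
\end{equation}
This is trivial if $\ell_\nu\leq\ve$. Otherwise put
$j=\lfloor1/\ell_\nu\rfloor$, so that $2\leq j\leq1/\ve$. The moments
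of orders $2j+2$ and $2j$ in Lemma \ref{moments} give
$$
a_\nu\leq\frac{\ell_\nu}2-\frac{1-r}{2(j+1)},\qquad
a_\nu\leq\frac r{2j}\leq\frac{3r}{4(j+1)}.
$$
Combining these with weights $\lambda$ and $1-\lambda$ proves
\eqref{m3}. The choices $\lambda=2/5$ and $\lambda=3/5$ yield
\begin{equation}\label{m4}
a_5-\frac{\ell_5}5\leq\frac{(13r-4)^+}{60},\qquad
a_6-\frac{3\ell_6}{10}\leq\frac{(2r-1)^+}{10}.
\end{equation}

Suppose first that $r\leq1/4$. If $\theta\geq0$ then \eqref{lp}
follows from \eqref{m4} and the bound $a+a_2\leq r$. If $\theta<0$
then \eqref{m1} and \eqref{m2} give $a+a_2+a_5\leq r$. Moreover
$a_6\leq\ell_6/6$, by \eqref{m3} with $\lambda=1/3$. Hence
$$
\Sigma\leq-(\theta+2\ell_5+4\ell_6/3)/10<0.
$$

Now suppose that $r>1/4$. We claim that
\begin{equation}\label{m5}
a-\frac\theta{10}\leq\min\Big\{\frac{7r}{10},\frac{9r+2}{20}\Big\}.
\end{equation}
The second bound holds because \eqref{m1} gives
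$a\leq\frac15\cdot\frac{3r}4+\frac45\cdot\frac{3r+1+\theta}8$. The
first holds for $\theta\geq0$ because
$a\leq\frac45\cdot\frac{3r}4+\frac15\cdot\frac{r+\theta}2$. For
$-1/2\leq\theta<0$ it follows from $a\leq r/2$ and
$-\theta/10\leq r/5$. For $-1\leq\theta<-1/2$ it follows from
$a\leq r/4$ and $-\theta/10\leq2r/5$.

Finally $a_2\leq\min\{r/4,(2r+1)/16\}$ by \eqref{m1}. Adding this to
\eqref{m4} and \eqref{m5}, we arrive at
$$
\Sigma\leq
\begin{cases}
((13r-4)^+-3r)/60,&1/4<r\leq2/5,\\
(2-5r)/60,&2/5\leq r\leq1/2,\\
-(1+2r)/240,&r\geq1/2.
\end{cases}
$$
None of these is positive. This proves \eqref{lp}, and with it Lemma
\ref{key}.

\subsection{The summatory function}

Write $E_1(s)=\sum_ne_nn^{-s}$ and $S(x)=\sum_{n\leq x}e_n$. Let
$xP_0(\log x)$ be the residue of $E_1(s)x^s/s$ at $s=1$. Fix a smooth
function $\varrho\geq0$ with support in $[0,1]$ and integral $1$, and
put $\hat\varrho(v)=\int\varrho(u)e^{uv}\d u$.

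\begin{lem}\label{sum}
For $0<\ve<1/10$ and all $x>0$ we have
$$
S(x)=xP_0(\log x)+O(x^{9/10+\ve}).
$$
\end{lem}

\begin{proof}
This is trivial for $x\leq2$, so let $x>2$. As $e_n\geq0$, the value
$S(x)$ lies between the two quantities
$$
\int S(xe^{\pm u/x})\varrho(u)\d u
=\frac1{2\pi i}\int_{(2)}E_1(s)\hat\varrho(\pm s/x)\frac{x^s}s\d s.
$$
Move the contour to $\sigma=9/10$. The residue at $s=1$ is
$xP_0(\log x)+O(x^\ve)$. We divide the new integral by a smooth
partition of unity into a piece with $t\ll1$, which is $O(x^{9/10})$,
and pieces supported on $T\leq|t|\leq2T$, where $T\geq2$ is a power of
$\sqrt2$. On such a piece the function $T\hat\varrho(\pm s/x)/s$ and
its derivatives with respect to $t/T$ are $O((1+T/x)^{-1})$. By Lemma
\ref{key} the piece contributes $O(x^{9/10}T^\ve(1+T/x)^{-1})$. Summing
over $T$ completes the proof.
\end{proof}

\section{Deduction of Theorems \ref{t2} and \ref{t3}}

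Write $D(s)=\sum_nd_nn^{-s}$ and $M(B)=\sum_{n\leq B}d_nV(B/n)$. The
one estimate that we take from \cite{bb} is their Lemma 10, which in
our notation reads
\begin{equation}\label{bb10}
N_{U,H}(B)=M(B)+c_0B+O(B^{5/6+\ve}).
\end{equation}
The main term appears there as
$2B^{5/6}\sum_{n\leq B}\Delta(n)g((n/B)^{1/6})$. To compare the two,
scale $x$ by $\lambda^{1/3}$ and $y$ by $\lambda^{1/2}$, which gives
$V(\lambda)=2\lambda^{5/6}g(\lambda^{-1/6})$. Next, the local factor
of $\sum_n\Delta(n)n^{5/6-s}$ given in \cite[(6.4)]{bb} simplifies to
$$
1+(1-z)\Big(\frac{z(w^2+w^3+w^4+w^6)}{1-zw^6}+\frac{zw^4}{1-zw^4}
+\frac{(1-z)(zw^5+z^2w^{10})}{(1-zw^4)(1-zw^6)}\Big).
$$
On clearing denominators this is \eqref{local}. Hence
$d_n=\Delta(n)n^{5/6}$. This also identifies $AD$ with the first term
of \eqref{old}.

\subsection{Proof of Theorem \ref{t2}}

By Lemma \ref{factor}, the Dirichlet series $K$ converges absolutely
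for $\sigma>9/10$. So does the integral $A$. Hence
$A(s)K(s)=\int\lambda^{-s}\d\mathfrak m(\lambda)$ for a signed measure
$\mathfrak m$ on $[1,\infty)$ with
$\int\lambda^{-9/10-\ve}\d|\mathfrak m|<\infty$. Since $AD=E_1\cdot AK$,
Lemma \ref{sum} gives
$$
M(B)=\int S(B/\lambda)\d\mathfrak m(\lambda)
=BP_1(\log B)+O(B^{9/10+\ve}),
$$
where $P_1(u)=\int P_0(u-\log\lambda)\lambda^{-1}\d\mathfrak m(\lambda)$
is a polynomial. Theorem \ref{t2} now follows from \eqref{bb10}, and
necessarily $P=P_1+c_0$.

\subsection{Proof of Theorem \ref{t3}}

Let $E^*(B)=M(B)-BP_1(\log B)$ for $B\geq1$, and $E^*(B)=0$ for $B<1$.
By \eqref{bb10} we may replace $E$ by $E^*$ in both parts of the
theorem. For $\sigma>1$ we have
$$
G(s)=\int_1^\infty E^*(B)B^{-s-1}\d B=\frac{A(s)D(s)}s-G_0(s),
$$
where $G_0$ is the principal part of $A(s)D(s)/s$ at $s=1$. Note that
$G_0(s)\ll|t|^{-1}$ for $|t|\geq1$.

For (i), fix $\sigma\in(\beta,9/10)$ and put $\delta=1-\sigma$, so
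that $1/10<\delta<5/44$. Littlewood's argument \cite[\S14.2]{titch}
gives $1/\zeta(v)\ll(1+|v|)^\ve$ in any fixed half-plane strictly to
the right of $\Theta$. So $A(s)K(s)$ is holomorphic and $O(|s|^\ve)$
for $\Re e(s)\geq\sigma$. In particular $G$ is holomorphic and of
polynomial growth there.

Lemma \ref{afe} with $Q=T^{1+2\ve}$ and the last part of Lemma
\ref{moments} show that
$$
\|\zeta(\alpha+ikt)\|_{12}\ll T^{(3/4-\alpha)^+/3+\ve}
\qquad(1/2\leq\alpha<1).
$$
Apply the functional equation to the first two factors in \eqref{e1}.
This produces a factor of size $T^{11\delta-1}$, and leaves six zeta
functions with abscissae
$$
6\delta,\quad5\delta,\quad1-4\delta,\quad1-4\delta,\quad1-3\delta,
\quad1-2\delta.
$$
The first five lie in $[1/2,3/4]$ and have sum $3$, while the last
exceeds $3/4$. H\"older's inequality gives
$\|E_1(\sigma+it)\|_2\ll T^{11\delta-3/4+\ve}$. Since
$11\delta-3/4<1/2$, the function $G(\sigma+it)$ is square integrable.

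For $0<\eta<1$ the function $\int E^*(Be^{\eta u})\varrho(u)\d u$ is
the inverse Mellin transform of $G(s)\hat\varrho(\eta s)$. Move the
contour to the line $\Re e(s)=\sigma$, apply Plancherel's formula, and
let $\eta\to0$. Fatou's lemma yields
$\int_1^\infty E^*(B)^2B^{-2\sigma-1}\d B<\infty$. As $\sigma$ may be
taken arbitrarily close to $\beta$, this proves (i).

For (ii), put $\sigma_0=33/38$ and suppose that
$E^*(B)=o(B^{\sigma_0})$. Then the integral defining $G$ converges for
$\sigma>\sigma_0$, and Plancherel's formula gives
\begin{equation}\label{small}
\int_{-\infty}^\infty|G(\sigma+it)|^2\d t
=o\Big(\frac1{\sigma-\sigma_0}\Big)\qquad(\sigma\to\sigma_0^+).
\end{equation}
We bound this integral from below by averaging $\log|AD|$. The
estimates that follow are uniform for
$\sigma_0\leq\sigma\leq\sigma_0+1/200$, an interval contained in
$(6/7,7/8)$.

The function $f=AK_0$ is holomorphic and bounded, by $C$ say, for
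$\Re e(s)\geq\sigma_0$. It tends uniformly to $V(1)>0$ as
$\Re e(s)\to\infty$. The non-positive subharmonic function $\log|f/C|$
is majorised by its Poisson integral over the line $\Re e(s)=\sigma$.
Evaluating this at $\sigma_1+i\tau$, for a large fixed $\sigma_1$,
shows that
$$
\int_\tau^{\tau+1}\log|f(\sigma+it)|\d t\geq-O(1)
$$
for all real $\tau$. Next, for $\alpha$ in a compact subset of
$(1/2,1)$ we have
$$
\int_0^T\log|\zeta(\alpha+it)|\d t=O(T).
$$
The upper bound comes from the mean square of $\zeta$, and the lower
bound from Littlewood's lemma \cite[\S9.15]{titch}.

Apply the functional equation to the factors
$\zeta(6s-5)\zeta(5s-4)\zeta(4s-3)^2$ of $E_1$. This produces a factor
of size $|t|^{17-19\sigma}$. All the zeta functions in Lemma
\ref{factor} then have abscissae in a compact subset of $(1/2,1)$.
Hence
$$
\frac1T\int_T^{2T}\log|A(\sigma+it)D(\sigma+it)|\d t
\geq(17-19\sigma)\log T-O(1).
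$$
By Jensen's inequality we conclude that
$\int_T^{2T}|G(\sigma+it)|^2\d t\gg T^{33-38\sigma}$ for all $T$
exceeding an absolute constant. Summing over powers of two gives a
lower bound $\gg1/(\sigma-\sigma_0)$. This contradicts \eqref{small}
and completes the proof of Theorem \ref{t3}.

\end{document}
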